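# Exact Uniform Solutions of a System of Two Schrödinger Equations near a Curve Crossing of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled Schrödinger equations with analytic coefficients are reduced, near a crossing of any finite order $m$, to polynomial model systems. The reduction has no remainder. It holds in a fixed complex neighbourhood, uniformly in the parameters that switch on the coupling and split the crossing. For $m=1$ it gives exact solutions in terms of parabolic cylinder functions. The transition probability equals that of the model up to $O(e^{-c/h})$ for all small couplings, including those of the critical size $h^{m/(m+1)}$. A crossing at a turning point is also treated, with exponentially small errors, uniformly in the energy and the coupling.

## 1. Introduction

The object of this paper is the system

$$h^2U''+V(z,\delta)U=0,\qquad V=\begin{pmatrix}\Phi_1&-\alpha\\-\alpha&\Phi_2\end{pmatrix},\qquad h\to+0. \tag{1}$$

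The entries of $V$ are holomorphic near $z=0$, $\delta=0$. Here $\delta$ stands for finitely many parameters, one of which may be the energy. At $\delta=0$ we assume that $\alpha\equiv0$ and that none of $\Phi_1$, $\Phi_2$, $\Phi_1-\Phi_2$ vanishes identically. The origin is a *crossing of order $m$* if $\Phi_1(z,0)-\Phi_2(z,0)$ has a zero of order $m$ there.

Jakushina [1] studied the case $m=1$, $\Phi_j(0,0)\ne0$. She constructed formal solutions in parabolic cylinder functions, uniform in $\delta$, and left their asymptotic nature aside. We replace the formal expansion by an exact representation and allow every $m$ (Theorems 1 and 2). We derive a connection formula with exponentially small error (Theorem 3). We then treat $\Phi_j(0,0)=0$ (Theorems 4 and 5).

For $m=1$ the Landau–Zener formula was proved by Hagedorn [2] and Joye [3]. Colin de Verdière, Lombardi and Pollet [4] gave a uniform microlocal normal form modulo $O(h^\infty)$. For $m\ge2$ the known results concern couplings much larger [5] or much smaller [6, 7] than $h^{m/(m+1)}$. Higuchi and Watanabe [8] combine these two regimes and point out that the critical one has not been treated.

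For a crossing at a turning point, the model with linear potentials goes back to [9]. For general potentials, Fujiié, Martinez and Watanabe [10] and Assal, Fujiié and Higuchi [11] obtain the first terms of the asymptotics. Their coupling is $O(h)$, and their range of energies shrinks with $h$. Here the coupling and the energy range over a fixed neighbourhood.

We use the method of comparison equations. Without the parameter $\delta$, the reduction of a $2\times2$ system to polynomial form was carried out formally by Hanson and Russell [12], and analytic versions are due to Sibuya [13] and Hulek [14]. These are the closest predecessors of Theorem 1. What that theorem adds is uniformity under every analytic deformation, however the turning points split. For deformations of scalar equations see [15, 16]. Our norm (3) is a variant of the formal norms of [17, 18], and the passage from an exponentially small residual to an exact solution is used in [18].

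All results require analyticity and small $\delta$. A point where $\Phi_1=\Phi_2=\Phi_1'\Phi_2'=0$ is not covered. For $m\ge2$ the transition probability of the model is a universal entire function, for which we claim no closed form.

Below, $K$ and $c$ are positive constants that may change from line to line. Neighbourhoods may be shrunk finitely many times. Neither the constants nor the neighbourhoods depend on $\delta$ or $h$. We write $\sigma_3=\operatorname{diag}(1,-1)$.

## 2. Symbols and WKB-solutions

For $Y=(U,ihU')$ the system (1) becomes

$$ihY'=\mathcal AY,\qquad \mathcal A=\begin{pmatrix}0&I\\V&0\end{pmatrix}. \tag{2}$$

A *Gevrey series* is a formal series $\sum f_k(z,\delta)h^k$ whose coefficients are holomorphic in a common neighbourhood of $(0,0)$ and satisfy $|f_k|\le K^{k+1}k!$. A *symbol* is a function $f(z,\delta,h)$, holomorphic in $(z,\delta)$ for small $h>0$, such that

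$$\Big|f-\sum_{k<N}f_kh^k\Big|\le K^{N+1}N!\,h^N\qquad\text{for all }N\ge0.$$

We put $f(z,\delta,0)=f_0$. We use the following standard facts [19, 20].

- Every Gevrey series is the expansion of a symbol.
- A symbol has zero expansion if and only if it is $O(e^{-c/h})$.
- Symbols are stable under products, differentiation and holomorphic changes of variable, and under inversion when $f_0(0,0)$ is invertible.

For a formal series $f=\sum f_{jk}z^jh^k$ put

$$\|f\|=\sum_{j,k\ge0}|f_{jk}|\,\frac{r^j\rho^k}{(j+k)^k},\qquad 0^0=1, \tag{3}$$

and let $\mathcal G_{r,\rho}$ be the space of series of finite norm.

**Lemma 1.** *The space $\mathcal G_{r,\rho}$ is a Banach algebra, and*

$$\|hf'\|\le\frac\rho r\|f\|,\qquad \Big\|\frac{f-f|_{z=0}}z\Big\|\le\frac er\|f\|,\qquad \Big\|\int_0^zf\Big\|\le r\|f\|.$$

*A holomorphic function of $\delta$ with values in $\mathcal G_{r,\rho}$ is a Gevrey series. Conversely, a Gevrey series is such a function for all small $r,\rho$, and $\|f-f_0(\cdot,0)\|\to0$ as $\rho,\delta\to0$.*

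*Proof.* The norm is submultiplicative because $(j+k+j'+k')^{k+k'}\ge(j+k)^k(j'+k')^{k'}$. The three operators multiply the norm of $z^jh^k$ by at most

$$\frac{j\rho}{(j+k)r},\qquad \frac1r\Big(\frac{j+k}{j+k-1}\Big)^k\le\frac er,\qquad r,$$

where $j\ge1$ in the first two cases. The remaining statements follow from Cauchy's inequalities and $k!\le(j+k)^k\le k!\,e^{j+k}$. ∎

Thus $h\,d/dz$ has small norm when $\rho\ll r$, while division by $z$ is bounded uniformly in $\rho$.

The substitution $Y=PW$ carries solutions of $ihW'=BW$ into solutions of $ihY'=AY$ when

$$ihP'=AP-PB. \tag{4}$$

**Lemma 2.** *(i) Let $A$ and $Y$ be holomorphic in a disc, with $A$ bounded and $ihY'-AY=O(e^{-c/h})$. The exact solution with the same value at the centre differs from $Y$ by $O(e^{-c/(3h)})$ in a smaller disc independent of $h$.*

*(ii) Let $A,B$ be symbols, and let a Gevrey series satisfy (4) formally. Then it is the expansion of a symbol $P$ satisfying (4) exactly.*

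*Proof.* Let the centre be $0$. By Gronwall's inequality the difference in (i) is at most $Kh^{-1}\exp\{(-c+|z|\sup|A|)/h\}$. Take $|z|\sup|A|\le c/2$. For (ii), choose any symbol with the given expansion. It satisfies the linear system (4) up to $O(e^{-c/h})$, so (i) applies. ∎

The next lemma is the Gevrey form of Sibuya's splitting theorem (see [21]).

**Lemma 3.** *Let $A$ be a matrix symbol such that $A_*=A(0,0,0)$ is block diagonal, the blocks having disjoint spectra. Then (4) holds with an invertible symbol $P$ and a block diagonal symbol $B$.*

*Proof.* Put $P=I+X$ and $B=A_*+D$, where $D$ is block diagonal and the diagonal blocks of $X$ vanish. Equation (4) becomes

$$D-[A_*,X]=-ihX'+(A-A_*)(I+X)-XD.$$

The left side is an invertible constant linear map of $(D,X)$. Take $r$ small, and then $\rho/r$ and $\delta$ small. By Lemma 1 the equation is solved by contraction in a small ball of $\mathcal G_{r,\rho}$, holomorphically in $\delta$. Now apply Lemma 2. ∎

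Suppose the eigenvalues $\lambda_j$ of $\mathcal A$ are simple at $(x,0)$. A *WKB basis at $x$* is a fundamental matrix of (2) of the form

$$\mathcal Y=T(z,\delta,h)\exp\Big(-\frac ih\int_x^z\operatorname{diag}\big(\lambda_j(t,\delta)\big)\,dt\Big), \tag{5}$$

with $T$ and $T^{-1}$ uniformly bounded in a complex disc about $x$. Such bases exist by Lemma 3. By (2) and Cauchy's inequality for $T'$, the columns of $T$ are eigenvectors of $\mathcal A$ up to $O(h)$.

**Lemma 4.** *Two WKB bases at $x$ are related by $\mathcal Y_1=\mathcal Y_2(D+O(e^{-c/h}))$, where $D$ is diagonal and $D^{\pm1}$ are bounded.*

*Proof.* The constant matrix $\mathcal Y_2^{-1}\mathcal Y_1$ has the entries

$$(T_2^{-1}T_1)_{jk}(z)\exp\Big(\frac ih\int_x^z(\lambda_j-\lambda_k)\,dt\Big).$$

Taking $z=x$ shows that it is bounded, with bounded inverse. For $j\ne k$, choose $z$ in the disc so that the integral has positive imaginary part. ∎

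## 3. System of two first-order equations

Let $A$ be a $2\times2$ matrix symbol, and put

$$A_0=A|_{h=0},\qquad \varphi=\tfrac12\int_0^z\operatorname{tr}A_0\,dt,\qquad \Delta=\tfrac14(\operatorname{tr}A_0)^2-\det A_0.$$

Assume that $\Delta(z,0)$ has a zero of finite order $M\ge1$ at $z=0$. Let $m\ge0$ be the order of vanishing of the traceless part of $A_0(z,0)$. Then $M=2m+\nu$ with $\nu\ge0$, and we say that $A$ has *type* $(m,\nu)$. Define

$$B_*=\begin{pmatrix}0&\zeta^m\\\zeta^{m+\nu}&0\end{pmatrix},\qquad
\mathcal P=\left\{\begin{pmatrix}a&b\\d&-a\end{pmatrix}:\ \begin{matrix}\deg a<m,\quad \deg b<m,\\ \deg(\zeta^\nu b+d)<m+\nu-1\end{matrix}\right\}. \tag{6}$$

Here $a,b,d$ are polynomials in $\zeta$, and a polynomial of negative degree is zero. The space $\mathcal P$ has dimension $3m+\nu-1$.

**Theorem 1.** *There exist*

- *a holomorphic function $\zeta(z,\delta)$ with $\zeta(0,0)=0$ and $\zeta_z\neq0$,*
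- *a matrix $B(\zeta,\delta,h)$ such that $B-B_*$ is a $\mathcal P$-valued symbol in $(\delta,h)$ vanishing at $(0,0)$,*
- *an invertible matrix symbol $P(z,\delta,h)$,*

*such that, in a neighbourhood of $z=0$, $\delta=0$ and for all small $h$, the solutions of $ihY'=AY$ are exactly the functions*

$$Y=e^{-i\varphi/h}P\,W(\zeta(z,\delta)),\qquad\text{where}\quad ih\frac{dW}{d\zeta}=BW. \tag{7}$$

*Moreover,*

$$\Delta=Q(\zeta,\delta)\,\zeta_z^2,\qquad Q=-\det B(\zeta,\delta,0). \tag{8}$$

*Proof.* The factor $e^{-i\varphi/h}$ makes $A_0$ traceless. We proceed in four steps.

*Step 1: the new variable.* We solve $\Delta=Q(\zeta)\zeta_z^2$ with $Q=\zeta^M+\sum_{j\le M-2}Q_j(\delta)\zeta^j$. This is the versal deformation of a quadratic differential [22], and we recall the argument.

The preliminary variable

$$\Big(\frac{M+2}2\int_0^z\Delta(t,0)^{1/2}dt\Big)^{2/(M+2)}$$

is holomorphic with nonzero derivative at $0$. It reduces the problem to the case $\Delta(z,0)=z^M$. Put $\zeta=z+v$, where $v'$ lies in the Banach algebra with norm $\sum|f_j|r^j$. The differential of $(v,Q_j)\mapsto Q(\zeta)\zeta_z^2$ at zero is

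$$z^{M-1}(2zv'+Mv)+\sum_{j\le M-2}Q_jz^j .$$

It is bijective, since $2z\,d/dz+M$ multiplies $z^j$ by $2j+M$. The implicit function theorem gives $\zeta$ and $Q$ as holomorphic functions of $\Delta(\cdot,\delta)$. We take $\zeta$ as the variable and call it $z$ again. Now $-\det A_0=Q$.

*Step 2: the leading matrix.* The first nonzero Taylor coefficient of $A_0(z,0)$ is traceless, hence not scalar. After a constant conjugation, $(A_0)_{12}(z,0)$ therefore has order exactly $m$.

By Weierstrass preparation, a diagonal conjugation turns $(A_0)_{12}$ into a monic polynomial $b_0$ of degree $m$, equal to $z^m$ at $\delta=0$. Write $(A_0)_{11}=a_0+wb_0$ with $\deg a_0<m$. Conjugation by $\left(\begin{smallmatrix}1&0\\-w&1\end{smallmatrix}\right)$ replaces this entry by $a_0$. The lower left entry is then $(Q-a_0^2)/b_0$. Being holomorphic near the zeros of $b_0$, it is a monic polynomial of degree $m+\nu$. This is the Jacobi–Mumford form [23].

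Since $Q$ has no term $z^{M-1}$, the resulting matrix $B_0$ lies in $B_*+\mathcal P$. It equals $B_*$ at $\delta=0$. The derivatives of the conjugating matrices enter with a factor $h$, so the matrix of the system is now

$$A=B_0+hR,$$

with a symbol $R$.

*Step 3: scaling.* Let $E_{21}$ be the matrix unit. Let $B_1\in\mathcal P$ be $E_{21}$ times the part of degree $\le\nu-2$ of the Taylor series of $R_{21}(z,0,0)$, and put $\tilde R=R-B_1$. Make the substitution

$$z\to\varepsilon z,\qquad h\to\varepsilon^{1+M/2}h,\qquad Y\to E Y,\quad E=\operatorname{diag}(1,\varepsilon^{\nu/2}).$$

It preserves $B_*$ and $\mathcal P$, and replaces $\tilde R(z,0,0)$ by $\varepsilon E^{-1}\tilde R(\varepsilon z,0,0)E$. The lower left entry of this matrix is $O(\varepsilon^{\nu/2})$ if $\nu\ge1$, and $O(\varepsilon)$ if $\nu=0$. The other entries are $O(\varepsilon)$.

We now work in $\mathcal G_{1,\rho}$. By choosing first $\varepsilon$, and then $\rho$ and $\delta$, we can make $\|\tilde R\|$ and $\|B_0+hB_1-B_*\|$ as small as we wish.

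*Step 4: all orders in $h$.* We look for

$$B=B_0+hB_1+hB_2,\qquad P=uI+vB+hX,\qquad X=x\sigma_3+yE_{21}.$$

Here $u,v,x,y$ are scalar series, $u=1+\int_0^zu'$, and $B_2$ is a $\mathcal P$-valued series in $h$. We have $A=B+h(\tilde R-B_2)$ and $[B,P]=h[B,X]$. A factor $h$ therefore cancels from (4), which becomes

$$\mathcal L\omega=\tilde RP-B_2(P-I)-i\big(v(B-B_*)\big)'+[B-B_*,X]-ihX', \tag{9}$$

where $\omega=(u',v,x,y,B_2)$ and

$$\mathcal L\omega=iu'I+i(vB_*)'-[B_*,X]+B_2.$$

We use the norm $\|\omega\|=\|u'\|+\|v\|+\|v'\|+\|x\|+\|y\|+\|B_2\|$.

Let $a,b,d$ be the entries of $B_2$ as in (6). The equation $\mathcal L\omega=F$ is equivalent to

$$\begin{aligned}
iu'&=\tfrac12(F_{11}+F_{22}),\\
-z^my+a&=\tfrac12(F_{11}-F_{22}),\\
iz^{m+\nu-1}(2zv'+Mv)+(z^\nu b+d)&=z^\nu F_{12}+F_{21},\\
2z^mx+b&=F_{12}-i(z^mv)'.
\end{aligned} \tag{10}$$

Division with remainder by powers of $z$ solves these equations uniquely, in the order written. The third gives $z^\nu b+d$ and $2zv'+Mv$. The latter bounds $v$ and $zv'$ coefficient by coefficient, and then $v'$ by Lemma 1. Hence $\|\mathcal L^{-1}\|\le K$, where $K$ depends only on $m$ and $\nu$.

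Since $B-B_*$ has bounded degree in $z$, we also have $\|(B-B_*)'\|\le K\|B-B_*\|$. The right side of (9) equals $\tilde R$ at $\omega=0$. On the ball $\|\omega\|\le\eta\le1$ its Lipschitz constant is at most

$$K\big(\eta+\rho+\|\tilde R\|+\|B_0+hB_1-B_*\|\big).$$

Fix a small $\eta$ and use Step 3. Then (9) is solved by contraction in this ball, holomorphically in $\delta$, and $\|P-I\|<1$.

By Lemma 1 we have obtained Gevrey series satisfying (4). Choose a $\mathcal P$-valued symbol with expansion $B_2$, apply Lemma 2(ii), and undo the substitutions. ∎

When $\nu=0$, conjugation by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ puts the model in the form

$$B=\begin{pmatrix}q&\beta\\\gamma&-q\end{pmatrix},\qquad \deg(q-\zeta^m)\le m-2,\quad \deg\beta,\ \deg\gamma\le m-1. \tag{11}$$

We call (11) a *model of order $m$*. At $\delta=0$, $h=0$ it equals $\zeta^m\sigma_3$.

## 4. General equation

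Lemma 3 and Theorem 1 apply to a system of any size at a point where the eigenvalues are at most double, provided no two of them coincide identically at $\delta=0$.

Consider (2) at a crossing of order $m$ with $\Phi_j(0,0)\ne0$. A holomorphic square root $V^{1/2}$, scalar at $(0,0)$, exists near that point. The spectral subspaces of $\mathcal A$ are $\{(u,\pm V^{1/2}u)\}$. Lemma 3 thus gives two blocks whose leading matrices are holomorphically conjugate to $\pm V^{1/2}$.

At $\delta=0$ the traceless part of $V^{1/2}$ is $\frac12(\sqrt{\Phi_1}-\sqrt{\Phi_2})\sigma_3$, so both blocks have type $(m,0)$. They have the phases $\pm\varphi$ and the same $\Delta$, hence the same $\zeta$, where

$$\varphi'=\tfrac12\operatorname{tr}V^{1/2},\qquad \Delta=\tfrac14\Big(\Phi_1+\Phi_2-2\sqrt{\Phi_1\Phi_2-\alpha^2}\Big). \tag{12}$$

Theorem 1 now gives the following result.

**Theorem 2.** *Let the origin be a crossing of order $m$ with $\Phi_j(0,0)\neq0$. There are two models $B^\pm$ of order $m$, whose coefficients are symbols in $(\delta,h)$, and an invertible $4\times4$ symbol $P$ with the following property. In a complex neighbourhood of $z=0$, $\delta=0$ and for all small $h$, the solutions of (1) are exactly the functions given by*

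$$\begin{pmatrix}U\\ihU'\end{pmatrix}=P(z,\delta,h)\begin{pmatrix}e^{-i\varphi/h}\,W^+(\zeta(z,\delta))\\ e^{i\varphi/h}\,W^-(\zeta(z,\delta))\end{pmatrix},\qquad ih\frac{dW^\pm}{d\zeta}=B^\pm W^\pm. \tag{13}$$

No relation between $\delta$ and $h$ is required.

## 5. Simple crossing and potential barrier

For $m=1$ we have $q=\zeta$, and $\beta,\gamma$ do not depend on $\zeta$. Put

$$\ell=e^{-i\pi/4}\sqrt{2h},\qquad s=\frac{2\zeta}{\ell},\qquad \kappa=\frac{\beta\gamma}{2ih}.$$

The parabolic cylinder functions satisfy $D_\kappa'=-\frac s2D_\kappa+\kappa D_{\kappa-1}$ and $D_{\kappa-1}'=\frac s2D_{\kappa-1}-D_\kappa$. It follows that

$$W_R=\begin{pmatrix}D_\kappa(s)& i\beta\ell^{-1}D_{-\kappa-1}(-is)\\ \gamma\ell^{-1}D_{\kappa-1}(s)&D_{-\kappa}(-is)\end{pmatrix} \tag{14}$$

solves the model system. Its determinant is constant, and letting $\zeta\to+\infty$ gives $\det W_R=e^{i\pi\kappa/2}\ne0$.

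Formulas (13) and (14) are the exact counterpart of the formal solutions of [1]. They give four independent solutions for every small $\delta$. This includes $\alpha\equiv0$, where the solutions of [1, §5] become dependent.

A second fundamental matrix is $W_L(\zeta)=\sigma_3W_R(-\zeta)\sigma_3$. The classical connection formula says that $D_\kappa(-s)-e^{\mp i\pi\kappa}D_\kappa(s)$ is a multiple of $D_{-\kappa-1}(\mp is)$. Applied to the diagonal entries, it gives

$$W_L=W_RS,\qquad S_{11}=S_{22}=e^{-\pi\beta\gamma/(2h)},\qquad\det S=1. \tag{15}$$

Suppose instead that $\Phi_2(0,0)\ne0$ and that $\Phi_1(z,0)$ has a zero of order $\nu$. Then (2) splits into two scalar equations and a block of type $(0,\nu)$. For $\nu=2$, the barrier in one channel, Theorem 1 reduces this block exactly to Weber's equation $h^2w''+(\zeta^2+d(\delta,h))w=0$.

## 6. Connection formulas

We first define the connection matrix of a model of order $m$, by the usual construction of recessive solutions [24]. Let $\lambda=(-\det B)^{1/2}\sim\zeta^m$, and put

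$$\Sigma_R(\varrho)=\Big\{|\arg\zeta|<\frac\pi{2m+2},\ \operatorname{Re}\zeta^{m+1}>\varrho^{m+1}\Big\},\qquad \Sigma_L(\varrho)=-\Sigma_R(\varrho).$$

**Lemma 5.** *There is $\varepsilon=\varepsilon(m)>0$ with the following property. Suppose that $|\zeta^{-m}B-\sigma_3|\le\varepsilon$ for $|\zeta|\ge\varrho/2$. Then for every $h>0$ the model has fundamental matrices $W_R$, $W_L$ which, in $\Sigma_R(\varrho)$ and $\Sigma_L(\varrho)$ respectively, have the form*

$$T(\zeta)\exp\Big(-\frac ih\sigma_3\int^\zeta\lambda\,dt\Big),\qquad |T-I|\le\tfrac12. \tag{16}$$

*Here $T\to I$ at infinity along the real axis, and $T$ is holomorphic in the coefficients of $B$. Up to constant factors, the columns do not depend on $\varrho$.*

*Proof.* For $|\zeta|\ge\varrho$ we have $G^{-1}BG=\lambda\sigma_3$, where $G=I+O(\varepsilon\varrho/\zeta)$ and $G^{-1}G'=O(\varepsilon\varrho/\zeta^2)$.

In the variable $\tau=\zeta^{m+1}$ the region $\Sigma_R(\varrho)$ is a half-plane. Let $\theta=\int\lambda\,d\zeta$. Since $d\theta=(1+O(\varepsilon))\,d\tau/(m+1)$, the function $\operatorname{Im}\theta$ increases upwards on vertical lines. We seek the first column as $Ge^{-i\theta/h}Z$, where

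$$Z(\tau)=\begin{pmatrix}1\\0\end{pmatrix}-\int_{\tau-i\infty}^{\tau}\operatorname{diag}\big(1,e^{2i(\theta(\tau)-\theta(\tau'))/h}\big)\,G^{-1}\frac{dG}{d\tau'}\,Z(\tau')\,d\tau'.$$

The exponential has modulus at most $1$, so the kernel has $L^1$ norm $O(\varepsilon\varrho\,(\operatorname{Re}\tau)^{-1/(m+1)})$. Successive approximations converge and give the stated properties. For the second column we integrate from $\tau+i\infty$.

On a vertical line each column decays in the direction in which the other grows. This determines it up to a factor. The region $\Sigma_L(\varrho)$ is treated in the same way, with the two directions interchanged when $m$ is even. ∎

Any model satisfies the hypothesis for large $\varrho$. Define $S$ by $W_L=W_RS$. For an invertible $2\times2$ matrix put

$$\Pi(S)=\frac{S_{11}S_{22}}{\det S}.$$

This number is unchanged when $S$ is multiplied on either side by an invertible diagonal matrix, or when the indices $1,2$ are interchanged. For unitary $S$ it equals $|S_{11}|^2$.

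The scaling $\zeta=h^{1/(m+1)}t$ removes $h$ from the model. Therefore

$$\Pi(S)=\mathsf p(\hat B),\qquad \hat B(t)=h^{-m/(m+1)}B(h^{1/(m+1)}t), \tag{17}$$

where $\mathsf p$ is an entire function of the $3m-1$ coefficients of $\hat B$ and depends only on $m$. For Hermitian $\hat B$ it is the probability that a solution of $iw'=\hat Bw$ starting in the first state at $t=-\infty$ ends in that state at $t=+\infty$.

Now let $V$ be real for real $z,\delta$, and let $\delta$ be real. System (2) conserves the flux $Y^*JY$, where $J=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. Take a WKB basis at a real point where $V>0$. The constant matrix $\mathcal Y(\bar z)^*J\mathcal Y(z)$ is diagonal up to $O(e^{-c/h})$, by the argument of Lemma 4. Its diagonal entries are $2\lambda_j|u_j|^2+O(h)$, where $u_j$ is the upper half of the $j$-th column of $T$. We can thus normalize the columns to flux $\pm1$. We label them by the values $\pm\sqrt{\Phi_1}$, $\pm\sqrt{\Phi_2}$ of the eigenvalues at $\delta=0$.

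**Theorem 3.** *Let $x_L<0<x_R$, and let $V$ be real analytic near $[x_L,x_R]\times\{0\}$. Suppose that on this interval $\Phi_j(x,0)>0$ and the only crossing is the origin, of order $m$. Let $\mathcal Y_L=\mathcal Y_RC$, where $\mathcal Y_L,\mathcal Y_R$ are WKB bases at $x_L,x_R$.*

*Then, uniformly for small real $\delta$ and up to $O(e^{-c/h})$, the matrix $C$ is block diagonal. Its blocks are $C^\pm=D_R^\pm S^\pm D_L^\pm$, where $S^\pm$ are the connection matrices of $B^\pm$ and $D^\pm_{L,R}$ are diagonal, after a possible interchange of the channels in a block. Moreover,*

$$\Pi(C^\pm)=\mathsf p(\hat B^\pm)+O(e^{-c/h}). \tag{18}$$

*For bases of unit flux, the probability $|C^\pm_{11}|^2$ of staying in the same channel also equals the right side of (18).*

*Proof.* Away from the crossing the eigenvalues are real and simple. Cover the intervals on either side by finitely many discs carrying WKB bases, and apply Lemma 4 at real points of the overlaps. This allows us to assume that $x_L,x_R$ lie in the neighbourhood of Theorem 2.

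Since $\Delta(x,0)\ge0$, the function $\zeta(x,0)$ can be chosen real and increasing. Take $\varrho$ smaller than $|\zeta(x_L,0)|$ and $|\zeta(x_R,0)|$. For small $\delta,h$ the hypothesis of Lemma 5 holds.

Insert $W_R^\pm$ in (13). By (8), $\lambda\zeta_z=\Delta^{1/2}+O(h)$ near $x_R$, and the eigenvalues of $\mathcal A$ are the four numbers $\pm\varphi'\pm\Delta^{1/2}$. By (16) we obtain a WKB basis at $x_R$ after multiplying the columns by constants. In the same way $W_L^\pm$ give a WKB basis at $x_L$. At $\delta=0$ we have $\zeta^m\zeta_z=\pm\frac12(\sqrt{\Phi_1}-\sqrt{\Phi_2})$ with one sign throughout, so the columns have the same labels at both ends.

For these two bases the asserted form of $C$ is exact. Both $C$ and $C^{-1}$ are bounded, because on the real axis the positive form $Y^*\operatorname{diag}(V,I)Y$ has derivative $O(|Y|^2)$. Lemma 4 now gives the assertion for arbitrary bases, and (18) follows from (17). For bases of unit flux, conservation of flux makes $C^\pm$ unitary up to $O(e^{-c/h})$. ∎

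For $m=1$ the columns of (14) are recessive on $\arg\zeta=\mp\pi/4$, so the matrices of Section 5 are those of Lemma 5. Since $|\beta\gamma|\le K(|\delta|+h)$, the error in (18) becomes a relative one for small $\delta$. Formulas (15) and (8) give the following.

**Corollary 1.** *For $m=1$, uniformly for small real $\delta$,*

$$\Pi(C^\pm)=e^{-\pi\Gamma^\pm(\delta,h)/h}\big(1+O(e^{-c/h})\big),\qquad \Gamma^\pm(\delta,0)=\frac1{\pi i}\oint\Delta^{1/2}dz. \tag{19}$$

*Here $\Gamma^\pm=\beta^\pm\gamma^\pm$ are symbols, the contour encloses the two zeros of $\Delta$ near $0$, and the branch is the one close to $\zeta\zeta_z$.*

We turn to the critical regime. Let $\mathsf p_m(g)$ be the value of $\mathsf p$ on $\left(\begin{smallmatrix}t^m&g\\g&-t^m\end{smallmatrix}\right)$.

**Corollary 2.** *In Theorem 3 let $\Phi_1,\Phi_2$ be independent of $\delta$, and let $\alpha=\delta\alpha_1(z)$ with $\delta=\mu h^{m/(m+1)}$. Put*

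$$v=\frac{|(\Phi_1-\Phi_2)^{(m)}(0)|}{4\,m!\sqrt{\Phi_1(0)}},\qquad g=\frac{\alpha_1(0)}{2\sqrt{\Phi_1(0)}\;v^{1/(m+1)}}.$$

*Then, uniformly for bounded real $\mu$, there is a complete asymptotic expansion*

$$\Pi(C^\pm)\sim\mathsf p_m(g\mu)+\sum_{k\ge1}\pi_k^\pm(\mu)\,h^{k/(m+1)} \tag{20}$$

*with entire coefficients $\pi_k^\pm$.*

*Proof.* Let $\epsilon=h^{1/(m+1)}$. For $j<m$ the coefficient of $t^j$ in $\hat B$ is $\epsilon^{j-m}B_{(j)}(\mu\epsilon^m,\epsilon^{m+1})$, where the symbol $B_{(j)}$ vanishes at $(0,0)$. It has an expansion in nonnegative powers of $\epsilon$ with coefficients polynomial in $\mu$. Its limit is $0$ for $j\ge1$ and $\mu\,\partial_\delta B_{(0)}(0,0)$ for $j=0$. Since $\mathsf p$ is entire, (18) gives the expansion.

It remains to find the leading term. By (12), $\Delta=\Delta(z,0)+O(\delta^2)$. Step 1 of Theorem 1 then gives

$$\zeta=\zeta(z,0)+O(\delta^2),\qquad Q=\zeta^{2m}+O(\delta^2).$$

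As $Q=q^2+\beta\gamma$ at $h=0$, the matrix $\partial_\delta B_{(0)}(0,0)$ has zero diagonal. Its other entries $\beta_1,\gamma_1$ satisfy $Q(0,\delta)=\beta_1\gamma_1\delta^2+O(\delta^3)$.

Evaluate (8) at $z=0$. We have $\zeta_z(0,0)=v^{1/(m+1)}$ and $\Delta(0,\delta)=\delta^2\alpha_1(0)^2/(4\Phi_1(0))+O(\delta^4)$. Hence $\beta_1\gamma_1=g^2$. Finally, $\mathsf p$ is continuous and invariant under conjugation by constant diagonal matrices, so only this product matters. ∎

The same proofs, with $J=I$, apply to the system $ihY'=\left(\begin{smallmatrix}f&\delta\\\delta&-f\end{smallmatrix}\right)Y$ of [8] when $f$ is real analytic with a zero of order $m$. They give (18) and (20) for the passage across this zero, with $g=|f^{(m)}(0)/m!|^{-1/(m+1)}$.

## 7. Crossing at a turning point

Now let the origin be a crossing of order $n$ with $\Phi_j(0,0)=0$ and $\Phi_j'(0,0)\ne0$ for $j=1,2$. All four eigenvalues of $\mathcal A$ coincide there, so Lemma 3 gives no splitting. As in [9], we pass to the momentum $p$. Let $\psi_j(p)$ be the small root $z$ of $\Phi_j(z,0)=p^2$.

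**Lemma 6.** *There are $2\times2$ symbols $A(p,\delta,h)$ and $H(z,p,\delta,h)$, and a constant $c_0>0$, such that $A(p,0,0)=\operatorname{diag}(\psi_1,\psi_2)$ and*

$$V(z,\delta)-p^2=ih\,\partial_pH+H(A-z)+O(e^{-c_0/h}). \tag{21}$$

*If $V$ is real for real arguments, so is $A(p,\delta,0)$.*

*Proof.* Write $V=\sum V_j(\delta)z^j$. Then $V_0(0)=0$, $V_1(0)$ is invertible, and $|V_j|\le K^{j+1}$. We work in $\mathcal G_{r,\rho}$ with the variable $p$. The operator $\mathcal TF=ihF'+FA$ has norm at most $\rho/r+\|A\|$.

The equation $\sum_j\mathcal T^jV_j=p^2$ can be written as

$$A=V_1^{-1}\Big(p^2-V_0-\sum_{j\ge2}\mathcal T^{j-1}(V_jA)\Big).$$

On the ball $\|A\|\le\eta$ the right side has Lipschitz constant $O(\eta+\rho/r)$. At $A=0$ it is $O(r^2+|\delta|)$. The equation is therefore solved by contraction. The iteration keeps the $h^0$ term diagonal at $\delta=0$, and real in the real case. This gives the assertions about $A$.

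Put

$$H=-\sum_{j\ge1}\sum_{l=0}^{j-1}z^{j-1-l}\,\mathcal T^lV_j.$$

This series converges for small $z$, and $(\mathcal T-z)H=\sum_j(z^j-\mathcal T^j)V_j=V-p^2$. Symbols with these expansions satisfy (21). ∎

The difference $\psi_1-\psi_2$ has a zero of order $2n$, so $A$ has type $(2n,0)$. By Theorem 1 the solutions of $ihY'=AY$ are exactly

$$Y=e^{-i\varphi(p,\delta)/h}P(p,\delta,h)\,W(\zeta(p,\delta)),$$

where $W$ solves a model $B$ of order $2n$.

For a holomorphic $g$ and a path $\Gamma$, put $\tilde U(z)=\int_\Gamma e^{izp/h}g\,dp$. Integration by parts and (21) give

$$h^2\tilde U''+V\tilde U=ih\big[e^{izp/h}Hg\big]_{\partial\Gamma}-\int_\Gamma e^{izp/h}\Big(H(ihg'-Ag)+O(e^{-c_0/h})g\Big)dp. \tag{22}$$

**Theorem 4.** *For small $r>0$ there are an integer $N$ and $c_1>0$ with the following property. Put $p_l=re^{2\pi il/N}$. Let $W_1,\dots,W_N$ be solutions of the model such that*

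$$\sum_lW_l=0,\qquad \big|e^{-i\varphi(p_l,\delta)/h}W_l(\zeta(p_l,\delta))\big|\le e^{-c_1/h}.$$

*Then (1) has a solution with*

$$U(z)=\sum_{l=1}^N\int_0^{p_l}e^{i(zp-\varphi)/h}P\,W_l(\zeta(p,\delta))\,dp+O(e^{-c/h}), \tag{23}$$

*uniformly in a complex neighbourhood of $z=0$, $\delta=0$. Conversely, every solution with $|U(0)|+h|U'(0)|\le1$ has such a representation.*

*Proof.* Choose $r$ with $2r\sup|A|\le c_0/2$, and put $Y_l=e^{-i\varphi/h}PW_l$. Gronwall's inequality gives $|Y_l|\le Ke^{c_0/(2h)}$ for $|p|\le r$. Apply (22) to the sum in (23). The boundary terms at $0$ cancel, and all other terms are exponentially small for small $z$. Lemma 2(i) gives the first assertion.

For the converse, note that $A$ is invertible on $r/2\le|p|\le2r$ when $\delta,h$ are small. For $f_0,f_1\in\mathbb C^2$ put

$$f=-\frac{V_1(0)^{-1}(f_0p+f_1)}{2\pi i},\qquad g=-\sum_{0\le k\le c/h}(ihA^{-1}\partial_p)^kA^{-1}f.$$

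On a smaller annulus, Cauchy's inequalities bound the $k$-th term by $K(Kkh)^k\sup|f|$. For small $c$ and bounded $f_0,f_1$ we get

$$g=-A^{-1}f+O(h),\qquad ihg'-Ag=f+O(e^{-c_2/h}),\quad c_2>0.$$

Let $\tilde U=\oint_{|p|=r}e^{izp/h}g\,dp$. Since $e^{izp/h}Hf$ is holomorphic inside the circle, (22) shows that $\tilde U$ satisfies (1) up to $O(e^{-c/h})$ for small $z$.

We have $A(p,0,0)=p^2V_1(0)^{-1}+O(p^4)$. By residues, the linear map $(f_0,f_1)\mapsto(\tilde U(0),-ih\tilde U'(0))$ is $I+O(|\delta|+h)$. We can thus match the Cauchy data of $U$ with bounded $f_0,f_1$. Lemma 2(i) gives $U=\tilde U+O(e^{-c/h})$.

Let $g_l$ be the exact solution of $ihg_l'-Ag_l=f$ in $|p|<2r$ with $g_l(p_{l-1})=g(p_{l-1})$, indices being taken modulo $N$. If $N$ is large, Gronwall's inequality gives $g_l-g=O(e^{-c_2/(2h)})$ on the arc from $p_{l-1}$ to $p_l$. Replace $g$ by $g_l$ on this arc, and deform the arc into two radii. We obtain (23) with $Y_l=g_l-g_{l+1}$. These functions solve the homogeneous equation, have sum zero, and satisfy $Y_l(p_l)=O(e^{-c_2/(2h)})$. We may take $c_1=c_2/3$. ∎

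It remains to connect the incoming and outgoing waves.

**Theorem 5.** *Suppose in addition that $V$ is real for real arguments and that $\Phi_j'(0,0)>0$. Fix a small $x>0$ and a WKB basis at $x$. For small real $\delta$ there is a two-dimensional space of solutions of (1) whose Cauchy data at $-x$ are $O(e^{-c/h})$ times their data at $x$. On this space the coefficients of the two outgoing waves are obtained from those of the two incoming waves by a matrix*

$$C=D_RSD_L+O(e^{-c/h}).$$

*Here $S$ is the connection matrix of the model $B$ of order $2n$ and $D_L,D_R$ are diagonal, after a possible interchange of the channels. Moreover,*

$$\Pi(C)=\mathsf p(\hat B)+O(e^{-c/h})$$

*uniformly in $\delta$. For a basis of unit flux, $|C_{11}|^2$ is given by the same expression.*

*Proof.* We begin with two estimates. Write $p=t+is$ with $|t|\le r$. We have $A=\operatorname{diag}(\psi_1,\psi_2)+O(|\delta|+h)$, and the $\psi_j$ are real on the real axis. Apply Gronwall's inequality along that axis and then vertically. For any solution $Y$ of $ihY'=AY$ and real $z$ this gives

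$$|e^{izp/h}Y(p)|\le K|Y(0)|\exp\frac{K|\delta|+K_0|s|^3-\min_js\,(z-\psi_j(t))}h, \tag{24}$$

where $K_0$ depends only on $\sup|\psi_j''|$.

Choose $\zeta(p,0)$ real and increasing on the real axis. By Lemma 5, $W_L$ and $W_R$ give fundamental matrices $Y_L$ and $Y_R$ with the following property. For any $r_1\in(0,r)$ and small $\delta,h$, their columns $y_j$ can be normalized so that $Y_L$ has the form (5) in a complex neighbourhood of $[-r,-r_1]$, and $Y_R$ in a complex neighbourhood of $[r_1,r]$. The exponents are the eigenvalues $\psi_j(p,\delta)$ of $A(p,\delta,0)$. In these neighbourhoods

$$|e^{izp/h}y_j(p)|\le K\exp\frac{K|\delta|+K_0|s|^3-s\,(z-\psi_j(t))}h. \tag{25}$$

We have $Y_L=Y_RC_0$, where $C_0$ equals $S$ up to diagonal factors. Gronwall's inequality on the real axis gives $|C_0^{\pm1}|\le Ke^{K|\delta|/h}$. The range of $\delta$ is chosen last, so such factors are absorbed by exponentially small ones.

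*The solutions.* Fix a small $s_0>0$ with $K_0s_0^2<\frac14\min_j\psi_j(r)$. For $Y=Y_La$ with $|a|\le1$, put

$$\tilde U(z)=h^{-1/2}\int_{-r-is_0}^{r-is_0}e^{izp/h}Y\,dp.$$

By (24) the integrand is exponentially small at the endpoints for small $z$. Use (22) on the path through $-r$ and $r$, and then Lemma 2(i). In a fixed disc about $0$, the function $\tilde U$ differs by $O(e^{-c/h})$ from an exact solution depending linearly on $a$. Take $x$ in this disc, with $x<\frac12\min_j\psi_j(r)$.

*Near $-x$.* Move the path to a horizontal segment slightly below the real axis, joined vertically to the endpoints. By (24), $\tilde U=O(e^{-c/h})$ in a disc about $-x$.

*Near $x$.* Choose $r_1$ with $\psi_j(r_1)\le x/2$ for both $j$, and then a small $\varepsilon>0$. Over $|t|\le r_1$ integrate along the line $s=\varepsilon x$. Over $r_1\le|t|\le r$ expand $Y$ in the columns of $Y_L$ or $Y_R$. Integrate the $j$-th column along

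$$p=t+i\varepsilon(x-\psi_j(t)),$$

and join the pieces by vertical segments. By (24) and (25), the middle piece and the vertical segments contribute $O(e^{-c/h})$ for $z$ in a small disc about $x$.

Four integrals remain, with coefficients $a$ for $t<0$ and $C_0a$ for $t>0$. By (25), each integrand is bounded at $z=x$ by

$$K\exp\Big\{\Big(K|\delta|-\tfrac\varepsilon2(x-\psi_j(t))^2\Big)/h\Big\}.$$

It is thus exponentially small at the ends of its path. By (22) and Lemma 2(i), each integral equals an exact solution near $x$ up to $O(e^{-c/h})$.

Each phase has one nondegenerate saddle point $p_*(z,\delta)$ near its path, given by $\psi_j(p_*,\delta)=z$. The phase is real there when $z=x$. The saddle point method [19] shows that $h^{-1/2}$ times the integral has the form

$$u(z,\delta,h)\exp\Big(\frac ih\int_x^zp_*\,dt\Big),$$

with $|u|$ bounded above and below in a complex disc about $x$.

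The vector $u$ is, up to $O(h)$, an eigenvector of $A(p_*,\delta,0)$ with eigenvalue $z$. By (21), $(V-p_*^2)u=O(h)$. So $(u,-p_*u)$ is, up to $O(h)$, an eigenvector of $\mathcal A$ with eigenvalue $-p_*$. The four values of $p_*$ are distinct. The four exact solutions therefore form a WKB basis at $x$, in which $p_*<0$ corresponds to incoming waves and $p_*>0$ to outgoing waves.

In this basis the incoming coefficients are $a+O(e^{-c/h})$ and the outgoing ones are $C_0a+O(e^{-c/h})$. Hence $C=C_0+O(e^{-c/h})$. Lemma 4 and (17) give the assertions about $C$ and $\Pi(C)$ for any WKB basis. Finally, the flux is exponentially small at $-x$. For a basis of unit flux, $C$ is therefore unitary up to $O(e^{-c/h})$. ∎

For $n=1$ the model has $q=\zeta^2+q_0$, and $\beta,\gamma$ have degree at most one. When $\beta$ and $\gamma$ are constant, it is the momentum form of the problem with linear potentials and constant coupling [9].
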